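# Positive Currents Carried by the Projective Hull

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson showed that for each point $x$ in the projective hull $\widehat K$ of a compact set $K\subset\mathbb P^n$ there are a positive current $T$ and a probability measure $\mu$ on $K$ with $dd^cT=\mu-\delta_x$, where $T$ is supported in the closure of $\widehat K$. We remove the closure: $T$ can be chosen, with optimal mass, to be carried by $\widehat K$ itself. The result extends to all hermitian manifolds, with no compactness assumption on the hull. It implies that a hull of locally finite area is a closed complex curve away from $K$, and it gives a necessary and sufficient condition for Wermer's theorem to hold for a rectifiable curve in $\mathbb P^n$.

These statements are sharp. We construct a rectifiable curve whose hull has $\sigma$-finite area and contains no analytic disk, and for which every such current with pole off the curve has support equal to $\mathbb P^n$.

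**Table of Contents**

1. Introduction
2. The Hull and the Extremal Function
3. Cutting Off a Current Along the Hull
4. Jensen Measures on the Hull (The Main Theorem)
5. Structure Theorems
6. Hyperplane Sections and Stability
7. An Example
8. Results for General Hermitian Manifolds

## 1. Introduction

A theorem of Duval and Sibony [DS] says that $x$ lies in the polynomial hull of a compact set $K\subset\mathbb C^n$ exactly when
$$dd^cT=\mu-\delta_x\tag{1.1}$$
for a probability measure $\mu$ on $K$ and a compactly supported positive current $T$ of bidimension $(1,1)$. This current lives on the hull, where it substitutes for analytic structure that may be absent.

Harvey and Lawson [HL] found the projective counterpart. They defined the *projective hull* $\widehat K$ of a compact set $K\subset\mathbb P^n$ as the set of points $x$ admitting a constant $C$ with
$$\|P(x)\|\le C^d\sup_K\|P\|\qquad\text{for all }P\in H^0(\mathbb P^n,\mathcal O(d)),\ d>0 .$$
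Let $\Lambda_K(x)$ be the logarithm of the best constant. Then $\widehat K$ is the union of the compact sets $\widehat K(t)=\{\Lambda_K\le t\}$. The set $K$ is called *stable* if $\Lambda_K$ is bounded on $\widehat K$.

The main theorem of [HL, Thm. 11.1] asserts that $x\in\widehat K(\Lambda)$ if and only if (1.1) has a solution of mass at most $\Lambda$ supported in the *closure* $\widehat K^-$. The structure theory derived from it accordingly concerns $\widehat K^-$. However, Lawson and Wermer [LW] later showed that $\widehat K$ need not be closed. The descriptions of $\widehat K$ found since then [LW], [DF], [M] use sequences of analytic disks which need not lie in it. So the following question remains.

> *Does the current live on the projective hull itself?*

Let $\mathcal P_{1,1}$ denote the positive currents of bidimension $(1,1)$, $M(T)$ the mass of $T$, and $\mathcal M_K$ the probability measures on $K$. We say that $T$ is *carried* by a Borel set if it has no mass outside that set.

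**Main Analytic Theorem.** *Let $K\subset\mathbb P^n$ be compact and $0\le\Lambda<t$. The following are equivalent.*

(A) $x\in\widehat K(\Lambda)$.

(B) *There exist $T\in\mathcal P_{1,1}$ with $M(T)\le\Lambda$, and $\mu\in\mathcal M_K$, such that*

  (i) $dd^cT=\mu-\delta_x$,

  (ii) *$T$ is carried by $\widehat K$.*

(C) *There exist $T\in\mathcal P_{1,1}$ and a probability measure $\nu$, both supported in $\widehat K(t)$, with*
$$dd^cT=\nu-\delta_x\qquad\text{and}\qquad M(T)+t\,\nu(\mathbb P^n-K)\le\Lambda .$$

*Moreover, every positive solution of* (i) *is the sum of a solution carried by $\widehat K$ and a positive $dd^c$-closed current. In particular, every solution of least mass satisfies* (ii).

**Note.** As in [DS] and [HL], the currents come from the Hahn–Banach Theorem, and Lemma 4.2 refines the gluing argument of [HL, Prop. 18.7]. The new ingredients are an exact local formula for $\Lambda_K$ (Theorem 4.1) and a cut-off theorem for the set $\widehat K$, which may be neither open nor closed (Proposition 3.1).

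The closure can now be removed from the structure theory as well. We write $\mathcal H^2$ for Hausdorff 2-measure and call it *area*.

**Theorem 1.** *If $x\in\widehat K$ is the center of a coordinate ball $B$ of radius $r$ which misses $K$, then $\widehat K\cap B$ has euclidean area at least $\pi r^2$.*

**Theorem 2.** *If $\widehat K$ has locally finite area in an open set $U$ disjoint from $K$, then $\widehat K\cap U$ is a closed 1-dimensional subvariety of $U$, on which $\Lambda_K$ is locally bounded.*

Subvarieties are of pure dimension and may be empty. In [HL, 12.3, 12.4] the positivity of area and the analyticity criterion are obtained for $\widehat K^-$.

Projective versions of Wermer's theorem [W] appear in [HL, Thm. 12.9] and in [HLW]. The first treats real analytic curves, and smooth pluripolar curves in $\mathbb P^2$, whose closed hull has finite area near a hypersurface. The second treats stable real analytic curves. We do not pursue the real analytic case, and give instead an exact criterion for all rectifiable curves, that is, images of paths of finite length.

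**Theorem 3.** *Let $K\subset\mathbb P^n$ be compact, and let $\mathcal F$ be the set of hyperplanes which miss $K$ and meet $\widehat K$ in a finite set. If $\mathcal F$ is not pluripolar, then $K$ is stable. If $K$ is a finite union of rectifiable curves, then $\widehat K-K$ is a 1-dimensional subvariety of $\mathbb P^n-K$ if and only if $\mathcal F$ is not pluripolar.*

The strongest conceivable form of (ii) would be $\operatorname{supp}T\subset\widehat K$. Already in the example of [LW], the support of the natural Green current contains a line which does not lie in the hull. We show that the inclusion can fail for every solution, and in the worst possible way.

**Theorem 4.** *Let $n\ge2$ and let $\alpha(t)$ increase to $\infty$, however slowly. There is a rectifiable curve $K\subset\mathbb P^n$ with $\widehat K\ne K$ such that:*

(a) $\mathcal H^2(\widehat K(t))\le\alpha(t)$ *for all large $t$;*

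(b) *$\widehat K$ contains no non-constant analytic disk;*

(c) *if $x\notin K$, $\mu\in\mathcal M_K$ and $T\in\mathcal P_{1,1}$ satisfy* (1.1), *then $\operatorname{supp}T=\mathbb P^n$.*

For this curve $\widehat K^-=\mathbb P^n$. The support condition of [HL] therefore says nothing, while (ii) confines $T$ to a set of $\sigma$-finite area. The example also shows that "finite" cannot be weakened to "$\sigma$-finite" in Theorem 2, or to "countable" in Theorem 3.

Finally, [HL, Thm. 18.9] treats Kähler manifolds $X$ under the hypothesis $\widehat K\subset\subset X$. In §8 we prove (A) $\Rightarrow$ (B) on every hermitian manifold without that hypothesis, and we find the condition at infinity which restores the converse. Theorems 1 and 2 also hold on every hermitian manifold.

## 2. The Hull and the Extremal Function

Let $X$ be a complex manifold of dimension $n\ge2$ with a hermitian form $\omega$, not necessarily closed. Let $K\subset X$ be compact and non-empty. We normalize $d^c$ so that $dd^c\log|z|=\delta_0$ on $\mathbb C$. On $\mathbb P^n$ we take $\omega=dd^c\log|Z|$, so that a curve of degree $d$ has area $d$. Write $\omega_u=\omega+dd^cu$.

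**Definition 2.1.** Set $\mathcal S=\{u\in C^\infty(X):\omega_u\ge0\}$ and
$$\Lambda_K=\sup\{u\in\mathcal S: u\le0\text{ on }K\},\qquad \widehat K=\{\Lambda_K<\infty\},\qquad \widehat K(t)=\{\Lambda_K\le t\}.$$

This is the definition of [HL, §18]. On $\mathbb P^n$ it agrees with the one in §1, by [HL, Prop. 4.2] (a result of [GZ]) and because $\frac1{2d}\log(\|P\|^2+\epsilon)\in\mathcal S$. The function $\Lambda_K$ is lower semicontinuous, non-negative, and zero on $K$.

For $T\in\mathcal P_{1,1}$ and a continuous $(1,1)$-form $\eta\ge0$, the number $T(\eta)\in[0,\infty]$ is defined, and $M(T)=T(\omega)$. The pairing $T(df\wedge d^cg)$ is symmetric and satisfies the Cauchy–Schwarz inequality.

If $\chi$ is smooth and $w=v+\chi(u-v)$, then
$$\omega_w=\chi'\,\omega_u+(1-\chi')\,\omega_v+\chi''\,d(u-v)\wedge d^c(u-v).\tag{2.1}$$
Take $\chi$ convex with $\chi(s)=\max(s,0)$ for $|s|\ge\epsilon$, and write $w=\max_\epsilon(u,v)$. This function lies between $\max(u,v)$ and $\max(u,v)+\epsilon$, and equals $\max(u,v)$ where $|u-v|\ge\epsilon$. It satisfies $\omega_w\ge0$ wherever $\omega_u,\omega_v\ge0$.

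**Lemma 2.2.** *There is a sequence $-1\le u_1\le u_2\le\cdots$ in $\mathcal S$, with $u_j<0$ on $K$, which converges pointwise to $\Lambda_K$.*

**Proof.** The function $\Lambda_K$ is the supremum of the family $\{u\in\mathcal S:u<0\text{ on }K\}$. By Lindelöf's theorem it is the supremum of a countable subfamily. Start with the constant $-1$ and take successive regularized maxima, with $\epsilon$ small enough at each step. ∎

**Lemma 2.3.** *Suppose $T\in\mathcal P_{1,1}$ has compact support and $dd^cT=\nu-\delta_x$ for a probability measure $\nu$. Then*
$$T(\omega_u)=M(T)+\int u\,d\nu-u(x)\qquad\text{for }u\in C^\infty(X),\tag{2.2}$$
$$\Lambda_K(x)\le M(T)+\int\Lambda_K\,d\nu,\tag{2.3}$$
*and $\int f\,d\nu=f(x)$ for every $f$ holomorphic near $\operatorname{supp}T\cup\{x\}$.*

**Proof.** The first and last assertions follow by applying the equation to $u$ and to $f$. For (2.3), put $u=u_j$ in (2.2), use $T(\omega_{u_j})\ge0$, and let $j\to\infty$. ∎

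## 3. Cutting Off a Current Along the Hull

Cut-off theorems for plurisubharmonic currents along analytic sets and closed complete pluripolar sets are well known (see [B], [DEE]). We need one in which the complement of $\widehat K$ is discarded.

**Proposition 3.1.** *Let $T\in\mathcal P_{1,1}$, and suppose that $dd^cT=\sigma$ is a signed measure. Assume there is a constant $C$ with*
$$T(\omega_u)\le C\qquad\text{for all }u\in\mathcal S\text{ such that }0\le u\le\Lambda_K+1.\tag{3.1}$$
*Then $dd^c(\mathbf 1_{\widehat K}T)=\mathbf 1_{\widehat K}\,\sigma$.*

**Proof.** Fix $\epsilon>0$ and $j$, and set
$$v=u_j+1,\qquad f=e^{-\epsilon v},\qquad w=v+\frac{f-1}{\epsilon}.$$
Then $0<f\le1$ and $0\le w\le v\le\Lambda_K+1$. By (2.1),
$$\omega_w=(1-f)\,\omega_v+f\,\omega+\epsilon f\,dv\wedge d^cv\ \ge\ 0 .$$
Hence (3.1) applies to both $v$ and $w$. Furthermore,
$$dd^cf=\epsilon(\omega_w-\omega_v),\qquad df\wedge d^cf=\epsilon^2f^2\,dv\wedge d^cv\le\epsilon\,\omega_w .$$
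Let $\varphi$ be a real test function. Expanding $\int f\varphi\,d\sigma=T(dd^c(f\varphi))$ and using the Cauchy–Schwarz inequality gives
$$\Big|\int f\varphi\,d\sigma-T(f\,dd^c\varphi)\Big|\le2\epsilon C\sup|\varphi|+2\sqrt{\epsilon C\;T(d\varphi\wedge d^c\varphi)} .$$
The right side does not depend on $j$. Let $j\to\infty$ and then $\epsilon\to0$. The function $f$ tends pointwise first to $e^{-\epsilon(\Lambda_K+1)}$ and then to $\mathbf 1_{\widehat K}$. Dominated convergence finishes the proof. ∎

**Corollary 3.2.** *Let $T$ and $\nu$ be as in Lemma 2.3, with $\int\Lambda_K\,d\nu<\infty$. Then $dd^c(\mathbf 1_{\widehat K}T)=\nu-\delta_x$.*

**Proof.** By (2.2), condition (3.1) holds with $C=M(T)+1+\int\Lambda_K\,d\nu$. The measure $\nu$ is carried by $\widehat K$, and $x\in\widehat K$ by (2.3). ∎

## 4. Jensen Measures on the Hull (The Main Theorem)

The Main Analytic Theorem rests on the following local formula.

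**Theorem 4.1.** *Let $F\subset X$ be compact, $x\in F\cap\widehat K$, and $t>\Lambda_K(x)$. There exist $T\in\mathcal P_{1,1}$ and a probability measure $\nu$, both supported in $F\cap\widehat K(t)$, such that*
$$dd^cT=\nu-\delta_x,\qquad\Lambda_K(x)=M(T)+\int\Lambda_K\,d\nu,\tag{4.1}$$
*and $\nu$ is carried by $K\cup\partial F\cup\{\Lambda_K=t\}$.*

Put $Y=F\cap\widehat K(t)$ and $Y_0=Y\cap(K\cup\partial F)$. Define $h=\Lambda_K$ on $Y_0$ and $h=t$ on $Y-Y_0$. Since $Y_0$ is closed, $h$ is lower semicontinuous on the compact set $Y$. Also $0\le\Lambda_K\le h\le t$ there.

**Lemma 4.2.** *If $\varphi\in C^\infty(X)$ satisfies $\omega_\varphi>0$ and $\varphi<h$ at all points of $Y$, then $\varphi\le\Lambda_K$ on $Y$.*

**Proof.** Let $W$ be the open set of interior points of $F$ at which $\omega_\varphi>0$ and $\varphi<t$. Points of $Y-W$ lie on $\partial F$, so $\varphi<h=\Lambda_K$ there. At points of $\partial W-Y$ we have $\varphi\le t<\Lambda_K$. Thus $\varphi<\Lambda_K$ on the compact set $\partial W$, and consequently $\varphi<u_j$ on $\partial W$ for some $j$.

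For small $\epsilon$, define $w=\max_\epsilon(u_j,\varphi)$ on $W$ and $w=u_j$ elsewhere. Then $w=u_j$ near $\partial W$, so $w\in\mathcal S$. Since $K\cap W\subset Y_0$, we have $\varphi<0$ on $K\cap W$, and hence $w\le\epsilon$ on $K$. Therefore $\varphi\le w\le\Lambda_K+\epsilon$ on $W$. Let $\epsilon\to0$. ∎

**Proof of Theorem 4.1.** Give the space $\mathcal E'(X)$ of compactly supported real distributions its weak topology. Let $\mathcal C\subset\mathcal E'(X)\times\mathbb R$ be the convex cone of pairs $(\nu-dd^cT,\,s)$, where $\nu$ is a positive measure on $Y$, the current $T\in\mathcal P_{1,1}$ is supported in $Y$, and
$$s\ge M(T)+\int h\,d\nu .$$
This cone is closed. Indeed, along a convergent net both $\nu(Y)=(\nu-dd^cT)(1)$ and $M(T)\le s$ are eventually bounded. So a subnet of the pairs $(\nu,T)$ converges, and $\int h\,d\nu$ is lower semicontinuous in $\nu$.

Suppose that $(\delta_x,\Lambda_K(x))\notin\mathcal C$. The Hahn–Banach Theorem gives $\varphi\in C^\infty(X)$ and $c\in\mathbb R$ with
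$$\varphi(x)>c\,\Lambda_K(x)\qquad\text{and}\qquad\int\varphi\,d\nu-T(dd^c\varphi)\le cs\quad\text{on }\mathcal C .$$
Taking $\nu=0$ and $T=0$ shows that $c\ge0$. Taking point masses for $\nu$, and then for $T$, shows that $\varphi\le ch$ and $c\,\omega+dd^c\varphi\ge0$ on $Y$. For small $\epsilon>0$, the function $(\varphi-\epsilon)/(c+\epsilon)$ then satisfies the hypotheses of Lemma 4.2 and exceeds $\Lambda_K$ at $x$. This is a contradiction.

Hence there exist $T$ and $\nu$ on $Y$ with $dd^cT=\nu-\delta_x$ and $M(T)+\int h\,d\nu\le\Lambda_K(x)$. Necessarily $\nu(Y)=1$. Comparison with (2.3) gives (4.1), and shows that $h=\Lambda_K$ almost everywhere for $\nu$. This is the last assertion. ∎

**Corollary 4.3.** *Let $F$ be compact and $x\in F\cap\widehat K$. Then* (4.1) *holds for some $T\in\mathcal P_{1,1}$ carried by $F\cap\widehat K$ and some probability measure $\nu$ carried by $(K\cap F)\cup(\widehat K\cap\partial F)$.*

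**Proof.** Let $(T,\nu)$ be a weak limit, along a sequence $t\to\infty$, of the pairs $(T_t,\nu_t)$ of Theorem 4.1. The measure $\nu_t$ gives mass at most $\Lambda_K(x)/t$ to the open set $X-(K\cup\partial F)$, so $\nu$ gives it none. By lower semicontinuity, $M(T)+\int\Lambda_K\,d\nu\le\Lambda_K(x)$. In particular $\nu$ is carried by $\widehat K$. By Corollary 3.2 we may replace $T$ with $\mathbf 1_{\widehat K}T$. Equality in (4.1) follows from (2.3). ∎

**Theorem 4.4.** *The Main Analytic Theorem holds on every compact hermitian manifold $X$.*

**Proof.** Take $F=X$, so that $\partial F=\emptyset$. Corollary 4.3 gives (A) $\Rightarrow$ (B), and Theorem 4.1 gives (A) $\Rightarrow$ (C). Both converses follow from (2.3). The decomposition of an arbitrary solution is given by Corollary 3.2. ∎

## 5. Structure Theorems

The manifold $X$ is again arbitrary. We write $|E|$ for the Lebesgue measure of a plane set $E$. The first result extends Alexander's inequality for polynomial hulls [A₂] and uses his method.

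**Theorem 5.1.** *Let $z_1,\dots,z_n$ be coordinates centered at $x\in\widehat K$, defined near a closed ball $B=\{|z|\le r\}$ which misses $K$. Then for all $t>\Lambda_K(x)$,*
$$\sum_{j=1}^n\big|z_j(\widehat K(t)\cap B)\big|\ \ge\ \pi r^2\Big(1-\frac{\Lambda_K(x)}t\Big).$$
*In particular, $\sum_j|z_j(\widehat K\cap B)|\ge\pi r^2$.*

**Proof.** Apply Theorem 4.1 with $F=B$. Then $\nu(\partial B)\ge1-\Lambda_K(x)/t$. Let $E=z_j(\widehat K(t)\cap B)$. By Lemma 2.3,
$$\int\frac{z_j}{z_j-\zeta}\,d\nu=0\qquad\text{for }\zeta\notin E .$$
Integrate the left side over the disk $D=\{|\zeta|\le r\}$, using $\int_D(w-\zeta)^{-1}dA(\zeta)=\pi\bar w$ for $w\in D$. This gives
$$\pi\int|z_j|^2d\nu=\int z_j\Big(\int_E\frac{dA(\zeta)}{z_j-\zeta}\Big)d\nu .$$
By the Ahlfors–Beurling inequality [AB], the inner integral has modulus at most $\sqrt{\pi|E|}$. The Cauchy–Schwarz inequality now yields $\pi\int|z_j|^2d\nu\le|E|$. Sum over $j$. ∎

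A closed subset $V$ of a complex manifold $U$ is *1-concave* if, for every open $O\subset\subset U$ and every $f$ holomorphic near $\overline O$, the set $f(V\cap O)$ lies in the polynomial hull of $f(V\cap\partial O)$. We use the theorem of Dinh and Lawrence [DL, Cor. 3.8] (compare [Sib]): *a 1-concave set of locally finite area is a 1-dimensional subvariety.*

**Theorem 5.2.** *Let $U\subset X-K$ be open. Suppose each point of $U$ has a coordinate neighborhood $O$ for which one of the following holds:*

(1) $\mathcal H^2(\widehat K\cap O)<\infty$;

(2) *for some $N$, each coordinate function is at most $N$-to-one on $\widehat K\cap O$.*

*Then $\widehat K\cap U$ is a closed 1-dimensional subvariety of $U$, on which $\Lambda_K$ is locally bounded.*

**Proof.** Set $V=\widehat K^-\cap U$. We first show that $V$ has locally finite area. After shrinking $O$, either hypothesis provides a constant $m$ such that
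$$\sum_i\sum_j|z_j(\widehat K\cap B_i)|\le m$$
for all families of disjoint closed balls $B_i\subset O$. Fix an open set $O'\subset\subset O$ and a small $r>0$. By Theorem 5.1, a disjoint family of closed balls of radius $r$ centered on $\widehat K\cap O'$ has at most $m/\pi r^2$ members. For a maximal family, the concentric closed balls of radius $2r$ cover $\widehat K\cap O'$. Being finite in number, they cover its closure too. So $V\cap O'$ has euclidean area at most $4m$.

Next let $O\subset\subset U$ be any open set, let $f$ be holomorphic near $\overline O$, and let $x\in\widehat K\cap O$. Corollary 4.3 with $F=\overline O$ and Lemma 2.3 give
$$|P(f(x))|\le\sup_{V\cap\partial O}|P\circ f|$$
for all polynomials $P$. By continuity this holds for all $x\in V\cap O$. So $V$ is 1-concave, and hence it is a 1-dimensional subvariety of $U$.

It remains to show that $\Lambda_K$ is locally bounded on $V$, for then $V=\widehat K\cap U$. Let $g$ be holomorphic from a neighborhood of the closed unit disk into $X$, and write $g^*\omega=dd^c\rho$. The functions $u_j\circ g+\rho$ are subharmonic. Therefore $\Lambda_K\circ g+\rho$ is bounded above by the Poisson integral of its boundary values.

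Near a regular point of $V$, choose a closed coordinate ball $B\subset U$ in which $V$ is a flat disk $\Delta$. Since $\widehat K\cap U$ is dense in $V$, some interior point $x$ of $\Delta$ lies in $\widehat K$. Apply Corollary 4.3 with $F=B$. The measure $\nu$ lives on $\partial\Delta$ and represents $x$ for polynomials, so it is harmonic measure. Thus $\Lambda_K$ is integrable on $\partial\Delta$. By the preceding paragraph it is locally bounded inside $\Delta$.

At a singular point of $V$, each of the finitely many local branches is the image of a disk whose boundary lies in the regular part. The same Poisson estimate bounds $\Lambda_K$ there. ∎

This contains Theorem 2. Theorem 1 follows at once: either $\widehat K\cap B$ has infinite area, or it is a subvariety through the center of $B$ and Lelong's inequality applies.

## 6. Hyperplane Sections and Stability

Now let $X=\mathbb P^n$. Let $S(K)\subset\mathbb C^{n+1}$ be the set of unit vectors lying over $K$, and let $Y$ be its polynomial hull. By [HL, Thm. 5.7], $\widehat K$ is the image of $Y-\{0\}$ in $\mathbb P^n$.

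Let $\mathcal W$ be the open set of hyperplanes which miss $K$. We also regard its members as linear subspaces of $\mathbb C^{n+1}$. For $N\ge1$ and $H\in\mathcal W$, set
$$\Psi_N(H)=\log\max\Big\{\prod_{i<j}|Z^i\wedge Z^j|\ :\ Z^0,\dots,Z^N\in Y\cap H\Big\}.$$
Then $\Psi_N(H)=-\infty$ exactly when $\widehat K\cap H$ has at most $N$ points.

We need a classical fact, which combines the tensor product and subharmonicity theorems for maximum modulus algebras [AW, Ch. 11]. Let $\Gamma\subset\Omega\times\mathbb C^k$ be a closed set which projects properly onto a plane domain $\Omega$, with fibres $\Gamma_\zeta$. Assume that for each closed disk $\Delta\subset\Omega$, every polynomial attains its maximum modulus on $\Gamma|_\Delta$ at some point over $\partial\Delta$. Then for each polynomial $Q$ on $(\mathbb C^k)^{N+1}$, the function $\zeta\mapsto\log\max_{(\Gamma_\zeta)^{N+1}}|Q|$ is subharmonic or identically $-\infty$.

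**Lemma 6.1.** *On each component of $\mathcal W$, the function $\Psi_N$ is plurisubharmonic or identically $-\infty$.*

**Proof.** It is upper semicontinuous because $Y$ is compact. Consider a pencil $H_\zeta=\{\ell_0+\zeta\ell_1=0\}$ which lies in $\mathcal W$ for $\zeta\in\Omega$, and let $\Gamma_\zeta=Y\cap H_\zeta$. Each fibre contains $0$. The product defining $\Psi_N$ is the norm of a vector-valued polynomial, hence a supremum of moduli of scalar polynomials. So it suffices to verify the maximum property above.

Suppose $|P(\zeta,Z)|$ attains its maximum on $\Gamma|_\Delta$ only over the interior of $\Delta$. If $\ell_1(Z)=0$ at a maximum point, then $\Delta\times\{Z\}\subset\Gamma$, and the ordinary maximum principle gives a contradiction. Otherwise consider the open set
$$O=\{\ell_1\ne0,\ -\ell_0/\ell_1\in\operatorname{int}\Delta\},$$
which misses $S(K)$. The holomorphic function $P(-\ell_0/\ell_1,Z)$ attains its maximum modulus on $Y\cap O$ precisely along a non-empty compact set. This contradicts the 1-concavity of $Y-S(K)$, which is Rossi's local maximum principle (see [DL, Prop. 2.5]). ∎

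**Proof of Theorem 3.** Suppose that $\mathcal F=\bigcup_N\{\Psi_N=-\infty\}$ is not pluripolar. By Lemma 6.1, some $\Psi_N$ is identically $-\infty$ on a component $\mathcal W_0$ of $\mathcal W$. Let $U$ be the union of the hyperplanes in $\mathcal W_0$.

Given $y\in U$, choose independent linear forms $\ell_1,\dots,\ell_n$ which vanish at $y$ and whose kernels belong to $\mathcal W_0$. Choose $\ell_0$ with $\ell_0(y)\ne0$. Near $y$, the level sets of the coordinates $\ell_j/\ell_0$ lie in members of $\mathcal W_0$. So $U$ is open, and case (2) of Theorem 5.2 applies to it.

Take a member of $\mathcal W_0$ as the hyperplane at infinity. Let $F\subset\mathbb C^n$ be a closed ball so large that $\mathbb P^n-\operatorname{int}F\subset U$. Then $\widehat K-\operatorname{int}F$ is compact, and $\Lambda_K\le b$ on it for some $b\ge0$. On $\mathbb C^n$ we have $\omega=dd^c\rho$ with $\rho=\frac12\log(1+|z|^2)$. For $x\in\widehat K\cap F$, Corollary 4.3 gives
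$$\Lambda_K(x)=\int\rho\,d\nu-\rho(x)+\int\Lambda_K\,d\nu\ \le\ \sup_F\rho+b .$$
Thus $K$ is stable.

Assume in addition that $K$ is a finite union of rectifiable curves. For a generic radius, $\widehat K\cap\partial F$ is a finite union of smooth closed curves. Then $L=K\cup(\widehat K\cap\partial F)$ lies in a connected compact subset of $\mathbb C^n$ of finite length. By Alexander's theorem [A₁], the polynomial hull of such a set $L$ is a 1-dimensional subvariety outside $L$. This hull contains $\widehat K\cap F$, by Corollary 4.3 and Lemma 2.3. So $\widehat K$ has locally finite area in all of $\mathbb P^n-K$, and Theorem 5.2 applies.

Conversely, suppose that $K$ has finite length and $\widehat K-K$ is a 1-dimensional subvariety of $\mathbb P^n-K$. Almost every hyperplane misses $K$ and contains none of the countably many irreducible components of this subvariety. Every such hyperplane belongs to $\mathcal F$. ∎

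## 7. An Example

In this section we prove Theorem 4. The hull will lie in the graph of a series of Borel type with a dense set of poles. Such series were used for pluripolar hulls in [EEW]. They were used for projective hulls in [LW], with poles accumulating only on the curve.

Write points of $\mathbb C^n\subset\mathbb P^n$ as $(z,w)=[1:z:w]$ with $w\in\mathbb C^{n-1}$. Fix $e\ne0$ in $\mathbb C^{n-1}$ and set
$$p=[0:0:e],\quad x_0=[0:1:0],\quad\Sigma=\{Z_0=Z_1=0\},\quad\Pi=Z_1/Z_0:\mathbb P^n-\Sigma\to\mathbb P^1 .$$
Let $\omega_1$ be the Kähler form of $\mathbb P^1$. We fix the following data.

- Numbers $0<t_1<t_2<\cdots\to\infty$ with $\alpha(t_i)\ge2i+4$.
- An enumeration $B_1,B_2,\dots$ of the open balls in $\mathbb C^n$ with rational center and radius.
- Points $(a_m,b_m)\in B_m$ for which the numbers $\operatorname{Im}a_m$ are distinct.
- Compact sets $Q_1\subset Q_2\subset\cdots\subset\mathbb C$ which miss all the lines $a_m+\mathbb R$ and whose union has full measure.

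Positive numbers $c_m$ and $\rho_m$ will be chosen below. Put $f_0=0$ and
$$f_m(z)=f_{m-1}(z)+\frac{c_mv_m}{z-a_m}+\frac{c_m^2\,e}{(z-a_m)^2},\qquad v_m=b_m-f_{m-1}(a_m)-e .$$
The map $\Phi_m(z)=[1:z:f_m(z)]$ from $\mathbb P^1$ to $\mathbb P^n$ has degree $2m+1$. It sends $\infty$ to $x_0$ and $a_1,\dots,a_m$ to $p$. Away from $a_1,\dots,a_m$ it satisfies $\Pi\circ\Phi_m=\mathrm{id}$. Let $C_m$ be its image, and let $\sigma_m$ be area measure on $C_m$, of total mass $2m+1$.

We also need the map of degree 2
$$\beta_m(\zeta)=[\zeta^2:a_m\zeta^2:\zeta^2f_{m-1}(a_m)+\zeta v_m+e].$$
It does not depend on $c_m$, and it satisfies $\beta_m(0)=p$ and $\beta_m(1)\in B_m$. Let $\tau_m$ be the image under $\beta_m$ of the measure $\beta_m^*\omega$. It lives on the hyperplane $Z_1=a_mZ_0$, which meets $C_{m-1}$ in a finite set. Hence $\tau_m(C_{m-1})=0$.

Finally, let $E_m$ be the segment $[a_m,\,a_m+c_m\rho_m]$. Let $G_m(z,\zeta)\ge0$ be the Green function of $\mathbb P^1-(E_1\cup\dots\cup E_m)$, extended by zero, and set
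$$\lambda_m=\int G_m(\cdot,\infty)\,\Phi_m^*\omega .$$

**Lemma 7.1.** *Fix $\rho_m$ and all parameters of index less than $m$, and let $c=c_m\to0$. Then:*

(i) *$\Phi_m\to\Phi_{m-1}$ locally uniformly on $\mathbb P^1-\{a_m\}$, and $\Phi_m(a_m+c\zeta)\to\beta_m(\zeta)$ locally uniformly on $\mathbb C$;*

(ii) *$\sigma_m\to\sigma_{m-1}+\tau_m$ weakly;*

(iii) *for $m\ge2$, $G_{m-1}-G_m\to0$ uniformly on $Q_m\times Q_m$, and $\limsup\lambda_m\le\lambda_{m-1}$.*

**Proof.** Part (i) is read off from the formulas in homogeneous coordinates.

For large $R$, divide $\mathbb P^1$ into the outer region $|z-a_m|\ge1/R$, the inner disk $|z-a_m|\le Rc$, and the neck between them. By (i), the integrals of $\Phi_m^*\omega$ over the first two regions have limits as $c\to0$. These limits tend to $2m-1$ and $2$ as $R\to\infty$. Since the total is $2m+1$,
$$\lim_{R\to\infty}\ \lim_{c\to0}\ \int_{\text{neck}}\Phi_m^*\omega=0.\tag{7.1}$$
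Together with (i), this proves (ii).

For small $c$, the function $G_{m-1}$ is bounded on $E_m\times Q_m$ by a constant $b$ independent of $c$. The maximum principle gives, for $\zeta\in Q_m$,
$$0\le G_{m-1}(z,\zeta)-G_m(z,\zeta)\le\frac{b\,G_{m-1}(z,a_m)}{\min_{E_m}G_{m-1}(\cdot,a_m)} .$$
The denominator tends to $\infty$, which proves the first half of (iii).

Since $G_m\le G_{m-1}$, the outer region contributes at most $\lambda_{m-1}+o(1)$ to $\lambda_m$. For the same reason $G_m(\cdot,\infty)\le b'$ on $|z-a_m|\le1$, with $b'$ independent of $c$. So the neck is negligible by (7.1).

For the inner disk, note that $G_m(a_m+c\zeta,\infty)$ is subharmonic in $\zeta\in\mathbb C$ and vanishes on $[0,\rho_m]$. Let $\gamma$ be the Green function of the complement of $[0,\rho_m]$ with pole at $\infty$. By the maximum principle,
$$G_m(a_m+c\zeta,\infty)\le\frac{b'\,\gamma(\zeta)}{\min_{|\xi|=1/c}\gamma(\xi)}\qquad\text{for }|\zeta|\le1/c .$$
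The right side tends to $0$ uniformly for $|\zeta|\le R$. Hence the inner disk contributes $o(1)$. ∎

**The construction.** Once $C_m$ is defined, choose forms $P_l$ of a common degree $d$ whose common zero set is $C_m$. Put $q_m=\frac1d\log\max_l\|P_l\|$. For a large number $k_m$, set
$$N_m=\{q_m\le-k_m\},\qquad W_m=\{q_m<-k_m-t_m\},\qquad Y_{i,m}=N_i\cap\dots\cap N_m .$$
Thus $W_m$ is an open neighborhood of $C_m$, and the compact set $N_m$ decreases to $C_m$ as $k_m\to\infty$.

At step $m$ we choose, in this order, the number $\rho_m$, the number $c_m$, a compact set $A_m$ of positive measure contained in some $Q_l$, and the number $k_m$. We require the following for all $i,k\le m$.

(1) $\Phi_m(E_k)\subset W_i$, and the path $\Phi_m|_{E_k}$ has length less than $2^{-k}$. If $k<m$, then $\operatorname{dist}(\Phi_m,\Phi_{m-1})<2^{-m}$ on $E_k$.

(2) $\Phi_m(A_i)\subset B_i$.

(3) If $m\ge2$, then $\lambda_m<\lambda_{m-1}+2^{-m}$, and $G_m\ge(1-2^{-m})G_{m-1}$ on $Q_m\times Q_m$.

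(4) If $y\in N_m$ and $\operatorname{dist}(y,p)\ge1/m$, then $y\notin\Sigma$ and $\operatorname{dist}(y,\Phi_m(\Pi y))<1/m$.

(5) $(\sigma_m+\tau_{m+1})(Y_{i,m})<2i+2$ and $\mathcal H^2_{1/m}(Y_{i,m})<2i+2$.

Here $\mathcal H^2_\delta$ is the approximation to $\mathcal H^2$ defined by covers of mesh $\delta$.

These choices are possible, as we now check. Since $p\in W_i$ for $i<m$, we can take $\rho_m$ so small that $\beta_m|_{[0,\rho_m]}$ stays in $W_1\cap\dots\cap W_{m-1}$ and has length less than $2^{-m}$.

For small $c_m$, Lemma 7.1 and the previous step then give (1), (3), and the cases $i<m$ of (2). In (1), the inclusion $\Phi_m(E_k)\subset W_m$ is automatic. In (3), we use that $G_{m-1}$ has a positive lower bound on $Q_m\times Q_m$. For small $c_m$ we also have $\Phi_m(a_m+c_m)\in B_m$. So the open set $\Phi_m^{-1}(B_m)$ is non-empty, and it contains a suitable $A_m$.

By Lemma 7.1(ii) and condition (5) of the previous step, a small $c_m$ also ensures that
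$$\sigma_m(Y_{i,m-1})<2i+2\qquad\text{for }i<m .$$
This holds for $i=m$ too, with the convention $Y_{m,m-1}=\mathbb P^n$.

Now let $k_m\to\infty$. Then $Y_{i,m}$ decreases to the compact set $C_m\cap Y_{i,m-1}$, which has area less than $2i+2$ and $\tau_{m+1}$-measure zero. Any open cover of this set eventually covers $Y_{i,m}$. So (5) holds for large $k_m$. Condition (4) holds for large $k_m$ by compactness, because $C_m\cap\Sigma=\{p\}$ and $y=\Phi_m(\Pi y)$ on $C_m-\{p\}$.

**The curve.** By (1), the maps $\Phi_m$ converge uniformly on each $E_k$ to a map $\Phi$. Each $\Phi|_{E_k}$ is a path issuing from $p$ of length at most $2^{-k}$. Set
$$K=\bigcup_k\Phi(E_k).$$
Running out and back along these paths in turn exhibits $K$ as a rectifiable curve.

We claim that $x_0\in\widehat K-K$. The point $\Phi(z)$ lies on the hyperplane $Z_1=zZ_0$, which does not contain $x_0$. So $x_0\notin K$. If $u\in\mathcal S$ is negative on $K$, then it is negative on $\Phi_m(E_1\cup\dots\cup E_m)$ for large $m$, since that set lies within $2^{-m}$ of $K$. The Green–Riesz formula for $u\circ\Phi_m$ then gives
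$$u(x_0)\le\lambda_m\le\lambda_1+1 .$$
Hence $x_0\in\widehat K$.

By (1) we have $q_m\le-k_m-t_m$ on $K$. The definition of the best constant therefore gives
$$\widehat K(t_i)\subset N_m\qquad\text{for all }m\ge i.\tag{7.2}$$
Combining this with (4), we find that
$$y\notin\Sigma\quad\text{and}\quad y=\lim_{m\to\infty}\Phi_m(\Pi y)\qquad\text{for all }y\in\widehat K-\{p\}.\tag{7.3}$$

**Proof of (a).** By (7.2) and (5), $\mathcal H^2(\widehat K(t_i))\le2i+2$. For $t_i\le t\le t_{i+1}$ it follows that $\mathcal H^2(\widehat K(t))\le2i+4\le\alpha(t)$. ∎

**Proof of (b).** Suppose $g$ is a non-constant analytic disk in $\widehat K$. By Baire's theorem, $g$ maps a smaller closed disk $\Delta$ into some $\widehat K(t_i)-\{p\}$. By (7.3), $\Pi$ is injective on $\widehat K-\{p\}$, so $\Pi\circ g$ is non-constant on $\Delta$. Its image therefore contains $a_m$ for infinitely many $m$, say $a_m=\Pi y_m$ with $y_m\in g(\Delta)$.

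Since $\Phi_m(a_m)=p$, conditions (7.2) and (4) force $\operatorname{dist}(y_m,p)<1/m$ for $m\ge i$. Thus $p\in g(\Delta)$, a contradiction. ∎

For (c) we must push $T$ forward by $\Pi$, which is not defined on $\Sigma$.

**Lemma 7.2.** *Suppose $T\in\mathcal P_{1,1}$ satisfies $dd^cT=\mu-\delta_x$ on $\mathbb P^n$, where $\mu$ is a probability measure and $x\notin\Sigma$. Then $\mu(\Sigma)=0$, and there is a function $g\ge0$ in $L^1(\mathbb P^1)$ with*
$$g\,\omega_1=\Pi_*(T\wedge\Pi^*\omega_1),\qquad dd^cg=\Pi_*\mu-\delta_{\Pi x}.$$

**Proof.** The function $\psi=\log(|(Z_0,Z_1)|/|Z|)\le0$ satisfies $\omega_\psi=\Pi^*\omega_1$ off $\Sigma$. Take a smooth convex $\chi$ with $\chi(s)=s$ for $s\ge-1$ and $\chi(s)=-2$ for $s\le-3$. Then $\psi_k=k\chi(\psi/k)$ belongs to $\mathcal S$. With $C=M(T)-\psi(x)$, formula (2.2) gives
$$0\le T(\omega_{\psi_k})\le C-2k\,\mu(\Sigma).$$
Hence $\mu(\Sigma)=0$, and $T\wedge\Pi^*\omega_1$ has mass at most $C$ on $\mathbb P^n-\Sigma$.

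The functions $\theta_k=1+\psi_k/2k$ take values in $[0,1]$, vanish near $\Sigma$, and tend to $1$ off $\Sigma$. The measure $T\wedge dd^c\theta_k$ has total variation at most $(C+M(T))/2k$. Consequently
$$2T(d\theta_k\wedge d^c\theta_k)=\int\theta_k^2\,d\mu-\theta_k(x)^2-2T(\theta_k\,dd^c\theta_k)\longrightarrow0 .$$

For $\varphi\in C^\infty(\mathbb P^1)$, apply $dd^cT$ to $\theta_k\cdot(\varphi\circ\Pi)$ and let $k\to\infty$. The cross term tends to zero by the Cauchy–Schwarz inequality, since $d\varphi\wedge d^c\varphi$ is bounded by a multiple of $\omega_1$. Thus the positive distribution $g=\Pi_*(T|_{\mathbb P^n-\Sigma})$ satisfies the stated equation. It lies in $L^1$ because its Laplacian is a measure. ∎

**Proof of (c).** By (2.3), $x\in\widehat K-K$. By Corollary 3.2 we may assume that $T$ is carried by $\widehat K$. It follows from (7.3) that $x\notin\Sigma$ and $\Pi x\notin\bigcup E_k$. Let $g$ be given by Lemma 7.2. The measure $\Pi_*\mu$ is carried by $\bigcup E_k$, so $dd^cg\ne0$ and $g\not\equiv0$.

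Fix $i$ and write $A=A_i$. Choose $Q=Q_l$ containing $A$ and so large that $\int_Qg\,\omega_1>0$. By (3) there is $\kappa>0$ with $G_m\ge\kappa$ on $Q\times Q$ for all $m\ge l$. Set
$$b=\sup_z\int_QG_1(z,\cdot)\,\omega_1,\qquad C=\frac b{\kappa\int_A\omega_1},\qquad h_m(z)=\int G_m(z,\cdot)\,(C\mathbf 1_A-\mathbf 1_Q)\,\omega_1 .$$

For $m\ge l$, the function $h_m$ is continuous on $\mathbb P^1$, non-negative on $Q$, zero on $E_1\cup\dots\cup E_m$, and harmonic elsewhere. Hence $h_m\ge0$ everywhere, and $h_m$ is subharmonic across the segments. Therefore
$$0\le h_m\le Cb,\qquad dd^ch_m\ge(\mathbf 1_Q-C\mathbf 1_A)\,\omega_1\quad\text{on }\mathbb P^1 .$$
Pair the last inequality with smooth averages of $g$ over small rotations of $\mathbb P^1$, and pass to the limit. This gives
$$\int_Qg\,\omega_1-C\int_Ag\,\omega_1\ \le\ \int h_m\,dd^cg\ \le\ Cb\cdot\Pi_*\mu\Big(\bigcup_{k>m}E_k\Big).$$
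The right side tends to $0$ as $m\to\infty$, so $\int_Ag\,\omega_1>0$.

Thus $T$ has positive mass on $\widehat K\cap\Pi^{-1}(A_i)$. By (7.3) and (2), this set lies in $\overline{B_i}$. Every non-empty open subset of $\mathbb P^n$ contains some $\overline{B_i}$, so $\operatorname{supp}T=\mathbb P^n$. ∎

**Remark 7.3.** Applying (c) to a solution carried by $\widehat K$ shows that $\widehat K$ is dense. By (a), $\widehat K\ne\mathbb P^n$, so $K$ is not stable. Yet $\widehat K$ has $\sigma$-finite area, so almost every hyperplane misses $K$ and meets $\widehat K$ in a countable set.

## 8. Results for General Hermitian Manifolds

When $\widehat K$ is not relatively compact, the current need not have compact support. Its equation can then no longer be tested on all of $\mathcal S$. What survives of (2.2) is an inequality.

**Theorem 8.1.** *Let $(X,\omega)$ be any hermitian manifold, $K\subset X$ any compact set, and $\Lambda>0$. The following are equivalent.*

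(A) $x\in\widehat K(\Lambda)$.

(B) *There exist $T\in\mathcal P_{1,1}$ with $M(T)\le\Lambda$, and $\mu\in\mathcal M_K$, such that*

  (i) $dd^cT=\mu-\delta_x$,

  (ii) *$T$ is carried by $\widehat K$,*

  (iii) $T(\omega_u)\le\Lambda+\int u\,d\mu-u(x)$ *for all $u\in\mathcal S$.*

*If $\widehat K\subset\subset X$, condition* (iii) *follows from the others.*

**Proof.** Condition (iii) implies (A) because $T(\omega_u)\ge0$. The last assertion follows from (2.2).

Assume (A). Let $\mathcal C\subset\mathcal E'(X)$ be the convex set of all $\mu-dd^cT$, where $\mu\in\mathcal M_K$ and $T\in\mathcal P_{1,1}$ has compact support and mass at most $\Lambda$. We claim that $\delta_x$ lies in the weak closure of $\mathcal C$.

If not, the Hahn–Banach Theorem gives $\eta>0$ and $u\in C^\infty(X)$, normalized by $\max_Ku=0$, such that
$$u(x)\ge\eta-T(dd^cu)$$
for all such $T$. Taking $T=0$ shows that $c=(u(x)-\eta/2)/\Lambda$ is positive. Taking point currents of mass $\Lambda$ shows that $u/c\in\mathcal S$. But $u(x)/c>\Lambda$, contrary to (A).

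So there is a net $(\mu_a,T_a)$ of such pairs with
$$\int u\,d\mu_a-T_a(dd^cu)\longrightarrow u(x)\qquad\text{for every }u\in C^\infty(X).$$
After passing to a subnet, $\mu_a\to\mu$ in $\mathcal M_K$ and $T_a\to T$ on compactly supported forms. Then $M(T)\le\Lambda$ and (i) holds. For $u\in\mathcal S$ and any cut-off function $0\le\theta\le1$,
$$T(\theta\,\omega_u)\le\liminf_aT_a(\omega_u)\le\Lambda+\int u\,d\mu-u(x).$$
This proves (iii).

Now (iii) implies (3.1) with $C=\Lambda+1$. By Proposition 3.1, the current $\mathbf 1_{\widehat K}T$ still satisfies (i). It satisfies (ii) by definition, and it inherits (iii) and the mass bound from $T$. ∎

**Remark 8.2.** Condition (iii) cannot be omitted, even on a Kähler manifold. Let $X=\mathbb C^2-\{0\}$ with $\omega=dd^c(|z|^2+\log|z|)$, and let $K$ be the unit circle in the first axis. Then
$$\Lambda_K(z_1,0)=1-|z_1|^2-\log|z_1|\qquad\text{for }0<|z_1|\le1 .$$
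The lower bound comes from $1-|z|^2-\log|z|\in\mathcal S$. The upper bound comes from the maximum principle on the disks $z_2=\epsilon$, as $\epsilon\to0$. For $x=(r,0)$ with $0<r<1$, the Green current of the unit disk with pole $x$, restricted to $X$, satisfies (i) and (ii). Its mass is $1-r^2$, which is smaller than $\Lambda_K(x)$.
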